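\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bit}{\mathsf{b}}
\newcommand{\str}{\mathsf{s}}
\newcommand{\Syn}{\mathsf{Syn}}

\title{A Finite Axiomatisation of Quantum Circuits with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a finite, purely equational proof system for the equivalence of quantum circuits with memory. It extends the ZX-calculus with stream wires, one delay generator and eight equations, and has no rule of induction, coinduction or simulation. The construction works over every commutative ring, and so also covers probabilistic circuits, weighted transducers and uniform matrix product operators. Subtraction is essential. Over a commutative semiring that is not a ring, no finite set of additional equations is complete. The same holds for completely positive maps, where even the simulation rule is insufficient.
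\end{abstract}

\section{Introduction}

A sequential circuit is an ordinary circuit that is run at every tick of a clock, with some of its outputs stored and fed back at the next tick. With Boolean gates, this is the standard model of synchronous hardware. With stochastic gates it describes hidden Markov models, and with quantum gates it describes channels with memory~\cite{KW05}. If time is read as space, the same pictures are the matrix product operators of many-body physics~\cite{CPSV21}. In every case, two circuits are equivalent when they behave in the same way for every number of ticks.

Without memory, the equational theory of quantum processes is known. The ZX-calculus~\cite{CD11} has complete axiomatisations with finitely many rules~\cite{JPV18,Vil19}. Quantum circuits also have a complete theory~\cite{CHMPV23}, and when ancillas and discarding are allowed, equations on at most three qubits suffice~\cite{CDPV24}.

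With memory, the known results either use a proof rule or restrict the gates. Carette, de Visme and Perdrix~\cite{CVP21} obtain completeness for quantum streams from a coinduction principle. Carette, de Visme, Ducros, Lutfalla and Moutot~\cite{CVDLM25} obtain it for nondeterministic transducers from a simulation principle, and set the goal of extending such techniques to probabilistic and quantum systems. Comfort and de Felice~\cite{CF26} axiomatise a delayed ZX-calculus for the stabiliser fragment in odd prime dimension. This leaves a basic question open: \emph{can the equivalence of arbitrary quantum circuits with memory be axiomatised by finitely many equations?}

In this paper we answer the question, using an idea that Piedeleu and Zanasi~\cite{PZ23} introduced for finite-state automata. They build iteration out of bent wires and work in a language larger than that of automata. There, a simulation between two automata has adjoints, so it can be inserted next to a feedback loop, moved around the loop and cancelled. A rule with a premise thereby becomes a sequence of local rewrites. Complex matrices carry no order with respect to which we could take such adjoints. We show that subtraction can play their part, with three consequences.

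First, the answer is positive in the ZX-calculus. More generally, any complete calculus for matrices over a commutative ring extends to a complete calculus for circuits with memory. It suffices to add a delay, one equation moving each generator past it, and two further equations (Theorem~\ref{thm:main} and Corollary~\ref{cor:quantum}).

Secondly, rings are exactly the commutative semirings for which this is possible. Over any other, a complete theory needs additional equations with arbitrarily many delays (Theorem~\ref{thm:semiring}). The Boolean case shows that the simulation principle of~\cite{CVDLM25} cannot be traded for finitely many equations.

Finally, the answer is negative if every intermediate diagram must denote a completely positive map. This remains so if we admit all valid memoryless equations, the simulation rule, and all valid equations with a bounded number of input and output streams (Theorem~\ref{thm:cp}). The counterexamples are Clifford+T circuits with a single qubit of memory.

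Several ingredients come from earlier work. Separate wires for single values and for streams appear in~\cite{CVP21}. Both~\cite{CVP21} and~\cite{CVDLM25} recover feedback from a delay and bent wires. That equivalent weighted automata over a commutative ring are joined by simulations is due to \'Esik and Maletti~\cite{EM10}, following~\cite{BLS06}. Section~\ref{sec:discussion} gives a fuller comparison.

\section{Syntax and semantics}\label{sec:syntax}

Fix a commutative semiring $K$ and let $V=K^2$, with basis $\ket0,\ket1$. By a \emph{matrix} $m\to n$ we mean a linear map $V^{\otimes m}\to V^{\otimes n}$. We write composition by juxtaposition, from right to left, for diagrams as well as matrices.

A \emph{base calculus} is a set $G$ of generators, each denoting a matrix, and a set $\mathcal E$ of equations between string diagrams over $G$. We require that every matrix is denoted by a diagram, and that two diagrams are equal modulo $\mathcal E$ exactly when they denote the same matrix. Examples are the ZX-calculus for $K=\mathbb C$~\cite{Vil19}, its Clifford+T fragment for $K=\mathbb Z[\frac12,e^{i\pi/4}]$~\cite{JPV18}, and the ZW-calculus for $K=\mathbb Z$~\cite{Had15}. For any $K$, one may also take all matrices and all true equations. We fix a base calculus throughout.

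\paragraph{Syntax.}
Let $\Syn$ be the free strict symmetric monoidal category on the following data:
\begin{itemize}
\item two objects, $\bit$ (a \emph{thin} wire, carrying one value) and $\str$ (a \emph{thick} wire, carrying one value per tick);
\item for each $g\colon m\to n$ in $G$, a thin copy $g\colon\bit^m\to\bit^n$ and a thick copy $[g]\colon\str^m\to\str^n$;
\item the \emph{delay} $\delta\colon\bit\str\to\bit\str$.
\end{itemize}
If $f$ is a diagram with only thin wires, $[f]$ is the same diagram with all wires and generators made thick. We write $\delta_h\colon\bit^h\str^h\to\bit^h\str^h$ for $h$ delays in parallel, the $j$-th acting on the $j$-th thin wire and the $j$-th thick wire.

\paragraph{Semantics.}
For each number of ticks $T\geq0$, we define a symmetric monoidal functor $\sem{\cdot}_T$ into $K$-linear maps. It sends $\bit$ to $V$ and $\str$ to $V^{\otimes T}$, and acts on generators by
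\[
\sem{g}_T=g,\qquad \sem{[g]}_T=g^{\otimes T},\qquad
\sem{\delta}_T\,\ket{x_0}\ket{x_1\cdots x_T}=\ket{x_T}\ket{x_0\cdots x_{T-1}}.
\]
Here the $t$-th copy of $g$ acts on the $t$-th factor of each thick wire. The thin input of a delay is its initial content, and the thin output is its final content. An equation between diagrams $c$ and $d$ is \emph{valid} if $\sem c_T=\sem d_T$ for all $T$.

Choose diagrams for the cup $\ket{00}+\ket{11}$ and the cap $\bra{00}+\bra{11}$. These and their thick copies allow us to bend both kinds of wire. We write $\tr_h$ for the operation that connects the first $h$ thick outputs of a diagram to its first $h$ thick inputs.

\begin{defi}
A \emph{system} of width $h$ with $a$ inputs is a matrix $M\colon h+a\to h$. Equivalently, it is a family of matrices $M_w\colon h\to h$ indexed by \emph{letters} $w\in\{0,1\}^a$. Given a diagram for $M$, its \emph{loop} $M^*\colon\bit^h\str^a\to\bit^h$ is
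\begin{equation}\label{eq:loop}
M^*\;:=\;\tr_h\big(\delta_h(\id\otimes[M])\big)\;=\;
\begin{tikzpicture}[baseline=4mm,scale=.6]
\draw (-1.6,0) -- (2.2,0) (3.4,0) -- (5,0);
\draw[line width=1.6pt] (-1.6,.8) -- (0,.8) (1.4,1.2) -- (2.2,1.2)
  (3.4,1.2) arc(-90:90:.7) -- (0,2.6) arc(90:270:.5);
\draw (0,.5) rectangle (1.4,1.9); \node at (.7,1.2) {$[M]$};
\draw (2.2,-.3) rectangle (3.4,1.6); \node at (2.8,.65) {$\delta_h$};
\end{tikzpicture}
\end{equation}
\end{defi}

We leave the input wires implicit. Thus $XMY$ is the family $X M_wY$, the system $M\otimes\id$ is the family $M_w\otimes\id$, and $XM^*Y$ is the diagram $XM^*(Y\otimes\id_{\str^a})$.

\begin{exa}
Let us compute the meaning of a loop. Label the thin input by a basis vector $s_0$, and the output of $[M]$ by $s_1\cdots s_T$. The delay returns $s_0\cdots s_{T-1}$ to $[M]$ and emits $s_T$. On input $w_1\cdots w_T$, this labelling has weight $\prod_t\bra{s_t}M_{w_t}\ket{s_{t-1}}$. Summing over labellings gives
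\begin{equation}\label{eq:loopsem}
\sem{M^*}_T\big(v\otimes\ket{w_1\cdots w_T}\big)=M_{w_T}\cdots M_{w_1}v .
\end{equation}
\end{exa}

\section{Equational theory}\label{sec:axioms}

\begin{figure}[ht]
\hrule
\begin{align*}
&\text{(A)} & f&=f' \quad\text{and}\quad [f]=[f'] &&\text{for each equation $f=f'$ of $\mathcal E$}\\
&\text{(B)} & \delta_n(g\otimes[g])&=(g\otimes[g])\,\delta_m &&\text{for each $g\colon m\to n$ in $G$}\\
&\text{(C)} & \tr_1(\delta)&=\id_{\bit}\\
&\text{(D)} & L^*\ket0&=\ket0\otimes[\varepsilon]
\end{align*}
\hrule
\caption{Delay Diagram Algebra (DDA). In (D), $L$ is the system of width one given by $L_{xu}=\ket{x\wedge u}\bra u$ for $x,u\in\{0,1\}$, and $\varepsilon=\bra{00}+\bra{10}$.}
\label{fig:axioms}
\end{figure}

Figure~\ref{fig:axioms} presents the theory DDA. Its axioms can be read as follows.
\begin{itemize}
\item By (A), the base calculus holds on both kinds of wire. For a matrix $f$, the diagrams $f$ and $[f]$ are therefore well defined up to provable equality, and we may calculate with them as with matrices. In particular, cups and caps are symmetric and satisfy the snake equations. So we work in a compact closed category and may deform diagrams freely~\cite{Sel11}.
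\item Axiom (B) moves a gate across a delay, adjusting the initial and final contents. In hardware design this is called retiming~\cite{LS91}.
\item Axiom (C) says that a delay which only feeds itself ends with the value it started with.
\item Axiom (D) concerns a one-bit register whose next value is the conjunction of its current value $u$ with an input $x$. If it starts at $0$, it stays at $0$, whatever the input.
\end{itemize}

From now on, $c=d$ between diagrams means that the equation is derivable in DDA. The only inference rules are those of equality, including replacement of a subdiagram by an equal one. Our main result is the following.

\begin{thm}[Soundness and completeness]\label{thm:main}
Let $K$ be a commutative ring and let $c,d$ be diagrams of the same type. Then $\sem c_T=\sem d_T$ for all $T$ if and only if $c=d$.
\end{thm}

Soundness holds over any commutative semiring. For (A), it follows from the soundness of $\mathcal E$. In (B), the same matrix is applied at each of $T+1$ positions, and the delays only permute these positions. Axiom (C) is~\eqref{eq:loopsem} for $M=\id$. For (D), the vector $L_{x_Tu_T}\cdots L_{x_1u_1}\ket0$ is $\ket0$ if all $u_t$ are $0$, and is zero otherwise. Completeness is proved in Section~\ref{sec:completeness}.

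\begin{rem}\label{rem:natural}
The diagrams $g$ satisfying (B) include the permutations of wires, and are closed under composition and tensor product. Hence (B) is derivable for every matrix, and it is enough to impose it on any set of diagrams that generates all matrices. For the ZX-calculus we can take the four phase-free Z-spiders of types $0\to1$, $1\to0$, $1\to2$ and $2\to1$, the Hadamard gate, and the phase gate. With (C) and (D), this makes eight equations. One of them has an angle as a parameter, and for Clifford+T the single angle $\pi/4$ suffices. In general, DDA is finite whenever $G$ and $\mathcal E$ are.
\end{rem}

\section{Encoding automata and quantum circuits}\label{sec:encoding}

We first explain how the models of the introduction are drawn in $\Syn$. We then show that every diagram can be rewritten into a weighted automaton.

\subsection{From automata to string diagrams}

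A \emph{weighted automaton} $(\alpha,M,\beta)$ consists of a system $M$ of width $h$ with $a$ inputs, an initial vector $\alpha\colon0\to h$ and a final matrix $\beta\colon h\to n$. By~\eqref{eq:loopsem}, the diagram $\beta M^*\alpha\colon\str^a\to\bit^n$ denotes its usual behaviour,
\[
w_1\cdots w_T\;\longmapsto\;\beta M_{w_T}\cdots M_{w_1}\alpha .
\]
Requiring the numbers of states and letters to be powers of two is no restriction, as we can pad with zeros.

Bending some inputs into outputs gives weighted transducers. These include probabilistic sequential circuits, for which $\alpha$ is a distribution, each step is stochastic, and $\beta$ sums over the final memory. Connecting the thin outputs of $M^*$ to its thin inputs gives the trace of $M_{w_T}\cdots M_{w_1}$, that is, a matrix product state or operator with periodic boundary.

\subsection{From quantum circuits to string diagrams}\label{sec:mixed}

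Let $K=\mathbb C$. A \emph{mixed diagram} is built from the generators of $\Syn$ and two more, the discards $\mathsf{dis}\colon\bit\to I$ and $[\mathsf{dis}]\colon\str\to I$, where $I$ is the monoidal unit. Its \emph{Kraus operators} at $T$ are the linear maps obtained by interpreting each discard as a computational basis covector, in all possible ways, and the other generators by $\sem\cdot_T$. The diagram denotes the completely positive map $\rho\mapsto\sum_F F\rho F^\dagger$, where $F$ runs over this family. We write $c\equiv d$ if $c$ and $d$ denote the same map for every $T$.

A \emph{quantum circuit with memory} is given by a circuit $U$ from $h+m$ to $h+n$ qubits, made of unitary gates, ancillas and discards. Its mixed diagram, of type $\str^m\to\str^n$, feeds $h$ outputs of $[U]$ back through $\delta_h$. The thin inputs of the delays are set to $\ket0$ and their thin outputs are discarded. At $T$, this diagram denotes the channel implemented by the first $T$ ticks. So $\equiv$ is the observational equivalence of~\cite{CVP21}.

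We translate mixed diagrams into $\Syn$ by the standard doubling construction~\cite{Sel07}. The diagram $\widehat d$ has two wires for each wire of $d$. Each $g$ becomes $g\otimes\overline g$, where the bar is complex conjugation, and each $[g]$ becomes $[g\otimes\overline g]$. Each delay becomes $\delta_2$, and each discard becomes a cap. Up to the order of tensor factors, $\sem{\widehat d\,}_T=\sum_F F\otimes\overline F$, which is the matrix of the map denoted by $d$. Theorem~\ref{thm:main} therefore has the following consequence.

\begin{cor}\label{cor:quantum}
For mixed diagrams, and in particular for quantum circuits with memory, $c\equiv d$ if and only if $\widehat c=\widehat d$ in DDA over the ZX-calculus.
\end{cor}

\subsection{From string diagrams to automata}

A \emph{representation} of a diagram $d\colon\str^a\to\bit^n$ is a weighted automaton $(\alpha,M,\beta)$ such that $d=\beta M^*\alpha$.

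\begin{prop}\label{prop:rep}
Every diagram $\str^a\to\bit^n$ has a representation.
\end{prop}

The proof uses two lemmas. For systems $M$ and $N$, let $M\boxtimes N$ be the system that runs them side by side on separate inputs, so that $(M\boxtimes N)_{ww'}=M_w\otimes N_{w'}$. We omit the permutations that place thin wires before thick ones.

\begin{lem}[Wiring]\label{lem:wiring}
Let $M,N$ be systems and let $Z\colon a'\to a$ be a matrix, where $M$ has $a$ inputs. Then
\[
\text{(i) } M^*(\id\otimes[Z])=\big(M(\id\otimes Z)\big)^*,\qquad
\text{(ii) } (M\boxtimes N)^*=M^*\otimes N^*,\qquad
\text{(iii) } (M\otimes\id)^*=M^*\otimes\id .
\]
\end{lem}
\begin{proof}
For (i), merge $[Z]$ with $[M]$ by (A). For (ii), split $[M\boxtimes N]$ into $[M]$ and $[N]$ by (A); each part then has its own delays and feedback wires. For (iii), apply (ii) with $N=\id$, a system with no inputs. Its loop consists of parallel copies of $\tr_1(\delta)$, which are identities by (C).
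\end{proof}

Let $\eta_h=\sum_{s\in\{0,1\}^h}\ket s\ket s$ be the cup on $h$ thin wires.

\begin{lem}[Loop form]\label{lem:loopform}
If $d\colon\str^a\to\bit^n$ contains $h$ delays, there are a system $M$ of width $h$ and a matrix $\beta\colon2h\to n$ such that $d=\beta(M^*\otimes\id)\eta_h$. The derivation uses only (A).
\end{lem}
\begin{proof}
Cut the $h$ delays out of $d$. No other generator touches both kinds of wire, so what remains is the tensor product of a thick diagram and a thin one.

Bend the wires of the thick part so that its inputs are the $h$ wires leaving the delays and the $a$ inputs of $d$, and its outputs are the $h$ wires entering the delays. It is then $[M]$ for a system $M$. Bend the wires of the thin part so that its inputs are the $2h$ wires attached to the delays, final contents first, and its outputs are those of $d$. It is then a matrix $\beta$. Putting the delays back gives the stated diagram.
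\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
By Lemmas~\ref{lem:loopform} and~\ref{lem:wiring}(iii), we have $d=\beta(M\otimes\id)^*\eta_h$.
\end{proof}

\section{Completeness and Simulation}\label{sec:completeness}

In this section $K$ is a commutative ring. Given systems $M,N$ with the same inputs, a \emph{simulation} from $M$ to $N$ is a matrix $X$ such that $XM_w=N_wX$ for every letter $w$. The proof of Theorem~\ref{thm:main} has three steps.
\begin{itemize}
\item We derive two basic laws of loops (Section~\ref{sec:prelim}). One moves a matrix around a loop, and the other removes a memory bit that cannot leave the value $0$.
\item We use them to derive $XM^*=N^*X$ for every simulation $X$ (Section~\ref{sec:sim}). This is where the method of~\cite{PZ23} is applied.
\item We join representations of equivalent diagrams by two simulations (Section~\ref{sec:join}).
\end{itemize}

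\subsection{Preliminaries on loops}\label{sec:prelim}

The first law is the analogue of the identity $x(ux)^*=(xu)^*x$ of Kleene algebra.

\begin{lem}[Sliding]\label{lem:sliding}
For matrices $X\colon h\to h'$ and $U\colon h'+a\to h$, we have $X(UX)^*=(XU)^*X$.
\end{lem}
\begin{proof}
We pull $[X]$ backwards along the feedback wires, and then through the delays:
\begin{align*}
X(UX)^*&=\tr_h\Big((X\otimes\id)\,\delta_h\,\big(\id\otimes[U]([X]\otimes\id)\big)\Big)\\
&=\tr_{h'}\Big((X\otimes[X])\,\delta_h\,(\id\otimes[U])\Big) &&\text{(compact closure)}\\
&=\tr_{h'}\Big(\delta_{h'}\,(X\otimes[XU])\Big) &&\text{(Remark~\ref{rem:natural})}\\
&=(XU)^*X. &&\qedhere
\end{align*}
\end{proof}

The second law extends (D) from one particular system to all block-triangular ones. For a system $M$ of width $h+1$, call the last memory bit the \emph{flag}. For $x,u\in\{0,1\}$, let
\[
M^{xu}_w=(\id\otimes\bra x)\,M_w\,(\id\otimes\ket u)
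\]
be the block that takes the flag from $u$ to $x$.

\begin{lem}[Flag elimination]\label{lem:flag}
If $M^{10}_w=0$ for all $w$, then $M^*(\id\otimes\ket0)=(M^{00})^*\otimes\ket0$.
\end{lem}
\begin{proof}
Let $N$ be the system of width $h$ with $a+2$ inputs given by $N_{wxu}=M_w^{xu}$. We have $x\wedge u=x$ unless $(x,u)=(1,0)$, and in that case the block vanishes. Hence
\[
M_w=\sum_{x,u}M_w^{xu}\otimes\ket x\bra u=\sum_{x,u}N_{wxu}\otimes L_{xu}.
\]
In other words, $M=(N\boxtimes L)(\id\otimes Z)$, where $Z\ket w=\sum_{x,u}\ket{wxu}\ket{xu}$. Put $Z'=(\id\otimes\varepsilon)Z$, so that $Z'\ket w=\ket{w00}+\ket{w10}$. Then
\begin{align*}
M^*(\id\otimes\ket0)&=\big(N^*\otimes L^*\ket0\big)(\id\otimes[Z]) &&\text{(Lemma~\ref{lem:wiring}(i), (ii))}\\
&=N^*(\id\otimes[Z'])\otimes\ket0 &&\text{(axioms (D) and (A))}\\
&=(M^{00}+M^{10})^*\otimes\ket0 &&\text{(Lemma~\ref{lem:wiring}(i))}.
\end{align*}
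Since $M^{10}=0$, this is the claim.
\end{proof}

All sums in this proof are sums of matrices, each of which is denoted by a single diagram of the base calculus. We never add diagrams that contain delays.

\subsection{Diagrammatic simulation}\label{sec:sim}

We begin with simulations that have a left inverse. Using subtraction, we record in a flag whether the state lies in the image of the simulation or in a complement. We insert this encoding and its decoding beside the loop, slide the encoding round, and eliminate the flag.

\begin{lem}\label{lem:split}
Let $X$ be a simulation from $M$ to $N$, and suppose that $YX=\id$ for some matrix $Y$. Then $XM^*=N^*X$.
\end{lem}
\begin{proof}
The matrix $P=XY$ is idempotent and satisfies $PX=X$. Define
\[
J=P\otimes\ket0+(\id-P)\otimes\ket1,\qquad J'=P\otimes\bra0+(\id-P)\otimes\bra1 .
\]
Then $J'J=\id$, $JX=X\otimes\ket0$ and $J'(\id\otimes\ket0)=P$. Since $NP=NXY=XMY$, the system $JNJ'$ has blocks
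\[
(JNJ')^{10}=(\id-P)NP=0,\qquad (JNJ')^{00}=PNP=XMY .
\]
Therefore
\begin{align*}
N^*X&=J'J\,(NJ'J)^*X &&(J'J=\id)\\
&=J'(JNJ')^*(X\otimes\ket0) &&\text{(Lemma~\ref{lem:sliding})}\\
&=P\,(XMY)^*X &&\text{(Lemma~\ref{lem:flag})}\\
&=PX\,(MYX)^* &&\text{(Lemma~\ref{lem:sliding})}\\
&=XM^*. &&\qedhere
\end{align*}
\end{proof}

The next two results remove the need for a left inverse.

\begin{lem}\label{lem:commute}
If $W$ is a simulation from a system $S$ to itself, then $WS^*=S^*W$.
\end{lem}
\begin{proof}
The matrix $X=\id\otimes\ket0+W\otimes\ket1$ is a simulation from $S$ to $S\otimes\id$, with left inverse $\id\otimes\bra0$. By Lemmas~\ref{lem:split} and~\ref{lem:wiring}(iii), $XS^*=(S^*\otimes\id)X$. Composing both sides on the left with $\id\otimes\bra1$ gives the claim.
\end{proof}

\begin{thm}[Simulation]\label{thm:sim}
If $X$ is a simulation from $M$ to $N$, then $XM^*=N^*X$.
\end{thm}
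\begin{proof}
Let $h,h'$ be the widths of $M,N$, and let $l=\max(h,h')+1$. Choose inclusions $\iota_1\colon h\to l$ and $\iota_2\colon h'\to l$ onto disjoint sets of coordinates, with corresponding projections $\pi_1,\pi_2$. Put
\[
S=\iota_1M\pi_1+\iota_2N\pi_2,\qquad W=\iota_2X\pi_1 .
\]
The inclusions are simulations from $M$ and $N$ to $S$, and have left inverses. Lemma~\ref{lem:split} gives $\iota_1M^*=S^*\iota_1$ and $\iota_2N^*=S^*\iota_2$. Moreover $WS=\iota_2XM\pi_1=\iota_2NX\pi_1=SW$, so $WS^*=S^*W$ by Lemma~\ref{lem:commute}. Hence
\[
XM^*=\pi_2W\iota_1M^*=\pi_2WS^*\iota_1=\pi_2S^*W\iota_1=\pi_2S^*\iota_2X=N^*X.\qedhere
\]
\end{proof}

\subsection{Joining automata and completeness}\label{sec:join}

The remaining ingredient is a known fact about weighted automata~\cite{BLS06,EM10}. We include its proof in the form that we need.

\begin{lem}\label{lem:join}
Suppose that $(\alpha,M,\beta)$ and $(\alpha',M',\beta')$ have the same behaviour. Then there are a system $S$, a vector $\gamma$, and simulations $X$ from $S$ to $M$ and $X'$ from $S$ to $M'$, such that $X\gamma=\alpha$, $X'\gamma=\alpha'$ and $\beta X=\beta'X'$.
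\end{lem}
\begin{proof}
Let $K_0$ be the subring generated by the entries of both automata. It is Noetherian by Hilbert's basis theorem. Let $\Omega$ be the $K_0$-module spanned by the pairs
\[
(M_{w_T}\cdots M_{w_1}\alpha,\;M'_{w_T}\cdots M'_{w_1}\alpha'),
\]
over all words $w_1\cdots w_T$. It is a submodule of a free $K_0$-module of finite rank, so it is finitely generated. Choose generators $(z_j,z'_j)$, beginning with $(\alpha,\alpha')$, and pad with zeros until their number is a power of two.

Let $X$ and $X'$ have columns $z_j$ and $z'_j$, and let $\gamma$ be the first basis vector. Each pair $(M_wz_j,M'_wz'_j)$ lies in $\Omega$. Write it as a combination of the generators, and take the coefficients as the $j$-th column of $S_w$. Then $XS_w=M_wX$ and $X'S_w=M'_wX'$. Finally, equality of behaviours gives $\beta z=\beta'z'$ for every $(z,z')\in\Omega$, so $\beta X=\beta'X'$.
\end{proof}

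\begin{proof}[Proof of Theorem~\ref{thm:main} (completeness)]
Suppose that $\sem c_T=\sem d_T$ for all $T$. Bending and permuting boundary wires preserves validity and can be undone using (A). So we may assume that $c$ and $d$ have type $\str^a\to\bit^n$.

By Proposition~\ref{prop:rep}, they have representations $(\alpha,M,\beta)$ and $(\alpha',M',\beta')$. By soundness, these have the same behaviour. Lemma~\ref{lem:join} and Theorem~\ref{thm:sim} now give
\[
c=\beta M^*X\gamma=\beta XS^*\gamma=\beta'X'S^*\gamma=\beta'(M')^*X'\gamma=d.\qedhere
\]
\end{proof}

\begin{exa}\label{ex:counter}
Let $C_p\colon h\to h$ cycle the first $p$ basis vectors and fix the others. As a system with no inputs, it counts ticks modulo $p$. The all-ones row $\sigma$ satisfies $\sigma C_p=\sigma$, so it is a simulation from $C_p$ to the identity system of width $0$. Theorem~\ref{thm:sim} gives
\begin{equation}\label{eq:counter}
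\sigma\,C_p^*\ket{0\cdots0}=\id_I .
\end{equation}
Thus a counter that nobody reads can be deleted. The equation is valid over every semiring, although our derivation uses subtraction.
\end{exa}

\section{Incompleteness without Subtraction}\label{sec:incomplete}

We now show that the larger language is needed, first for semirings and then for completely positive maps.

\subsection{Semirings}

\begin{thm}\label{thm:semiring}
Let $K$ be a commutative semiring that is not a ring, and let $k\geq1$. If $p>2^k$ is prime, then~\eqref{eq:counter} does not follow from (A), (B) and the valid equations with at most $k$ delays on each side.
\end{thm}

Together with Theorem~\ref{thm:main}, this says that (A) and (B) can be completed by finitely many valid equations if and only if $K$ is a ring. The use of large prime periods goes back to the proofs that regular expressions have no finite basis~\cite{Red64,Con71}. We start with a known lemma (see~\cite{Wan97}).

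\begin{lem}
If $K$ is not a ring, there is a homomorphism $\varphi$ from $K$ to the Boolean semiring.
\end{lem}
\begin{proof}
Consider the ideals that omit $1$ and contain every summand of each of their elements. The additively invertible elements form one, so by Zorn's lemma there is a maximal one, $\mathfrak m$. If $x\notin\mathfrak m$, the summands of elements of $\mathfrak m+Kx$ form a larger ideal closed under summands, so $1$ is among them. If also $y\notin\mathfrak m$, multiplying shows that $1$ is a summand of an element of $\mathfrak m+Kxy$. Hence $xy\notin\mathfrak m$. The indicator function of $K\setminus\mathfrak m$ is therefore a homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semiring}]
We build a model in sets and relations, with the cartesian product as tensor. Put $q=2^k$ and $T_j=(q!)^j$. Call a positive integer \emph{smooth} if it divides a power of $q!$.

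A sequence of words $(w_j)$ over a finite alphabet, with $|w_j|=T_j$, is \emph{tame} if there are words $u,v,u'$, with $|v|$ smooth, such that $w_j\in uv^*u'$ for all large $j$. We identify sequences that agree for all large $j$. Letter-to-letter maps preserve tameness. By cutting $w_j$ into blocks, we may take $|u|=|v|=|u'|$ to be any sufficiently large power of $q!$. It follows that a sequence over a product alphabet is tame exactly when its components are.

Interpret $\bit$ as $\{0,1\}$ and $\str$ as the set of tame binary sequences. Interpret $g$ as the relation $\varphi(g)$, obtained by applying $\varphi$ to each entry. Let $[g]$ relate two tame sequences if, for all large $j$, their $j$-th words are related by $\varphi(g)$ letter by letter. Let $\delta$ act on each word as in Section~\ref{sec:syntax}. This defines a bijection, since shifting preserves tameness, and the first and last letters of a tame sequence are eventually constant.

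Letterwise lifting preserves products of relations. It also preserves composition: an intermediate letter can be chosen as a function of the two outer letters, and the resulting sequence is tame. So (A) holds. Axiom (B) holds because $\delta$ only permutes positions.

Now let $d\colon\str^a\to\bit^n$ have at most $k$ delays. We claim that the model relates a tame sequence $(w_j)$ to $y\in\{0,1\}^n$ under $d$ if and only if
\begin{equation}\label{eq:transfer}
\varphi\big(\bra y\sem d_{T_j}\ket{w_j}\big)=1\quad\text{for all large }j .
\end{equation}
By Lemma~\ref{lem:loopform}, we may take $d$ to be $\beta(M^*\otimes\id)\eta_h$, where $\varphi(M)$ is a nondeterministic automaton with at most $q$ states. Call a path from $s$ to $s'$ \emph{accepting} if $\varphi(\bra y\beta\ket{s's})=1$. Condition~\eqref{eq:transfer} says that $w_j$ labels an accepting path for all large $j$. The model asks in addition that these paths have fixed endpoints and that their sequences of states be tame. This proves one direction.

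For the other, assume~\eqref{eq:transfer}. Take a large $j$ such that $q!\,|v|$ divides $T_j$ and $w_j=uv^Nu'$ with $N\geq q$. An accepting path for $w_j$ contains a cycle labelled $v^e$, for some $1\leq e\leq q$. Its length $e|v|$ is smooth and divides $T_{j'}-T_j$ for all $j'\geq j$. Repeating the cycle gives a tame family of accepting paths for the words $w_{j'}$, all with the same endpoints. This proves the claim.

By the claim, after bending wires, the model satisfies every valid equation with at most $k$ delays on each side. However, the only path of $C_p$ from state $0$ is in state $t\bmod p$ at time $t$. If these paths were tame, $p$ would divide a smooth number, which is impossible for a prime $p>q$. So the left side of~\eqref{eq:counter} is the empty relation, and the right side is not.
\end{proof}

\begin{rem}
The model makes sense for wires labelled by arbitrary finite alphabets. It interprets the feedback operator of~\cite{CVDLM25} as a trace through the same shift, restricted to the given initial and final states. The same argument thus shows that, in their calculus for finite words, finitely many valid equations cannot replace the simulation principle.
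\end{rem}

\subsection{Completely positive maps}

We return to the mixed diagrams of Section~\ref{sec:mixed}. Formula~\eqref{eq:loop} defines $M^*$ also when $M$ is a thin mixed diagram. For $k\geq1$, let $\mathcal T_k$ be the congruence on mixed diagrams generated by:
\begin{enumerate}
\item[(a)] $f=f'$ and $[f]=[f']$, for all thin mixed diagrams with $f\equiv f'$;
\item[(b)] all valid equations of $\Syn$, and (B) for the discard;
\item[(c)] $XM^*=N^*X$, for all thin mixed diagrams $X,M,N$ with $XM\equiv N(X\otimes\id)$;
\item[(d)] $c=d$, whenever $c\equiv d$ and the boundary contains at most $k$ thick wires.
\end{enumerate}
In (d), the size of the memory is unrestricted. Any finite list of sound equations falls under (d) for some $k$, even if their gates depend on continuous parameters. Feedback is a context, so rewriting inside a feedback loop is permitted.

\begin{thm}\label{thm:cp}
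For every $k$, there are two Clifford+T circuits with one qubit of memory, no inputs and classical outputs, which are equivalent but are not identified by $\mathcal T_k$.
\end{thm}

Two families of Kraus operators for the same map have the same complex span, namely the range of its Choi matrix. The proof measures the denominators needed to express one family in terms of the other.

Fix a finite list $\vec z$ of complex numbers and let $R=\mathbb Z[\vec z\,]$. The \emph{norm} of an integer polynomial is the sum of the absolute values of its coefficients. For an integer $H\geq1$, an element of $R$ has \emph{height} at most $H$ if it equals $f(\vec z\,)$ for an integer polynomial $f$ of degree at most $H$ and norm at most $2^H$. The height of a product is at most the sum of the heights.

\begin{lem}\label{lem:primes}
There is a constant $\kappa$, depending only on $\vec z$, such that a nonzero $\Delta\in R$ of height at most $H$ lies in $pR$ for at most $\kappa H$ primes $p$.
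\end{lem}
\begin{proof}
The fraction field of $R$ is a finite extension of $\mathbb Q(\vec t\,)$, for a transcendence basis $\vec t$. Multiplication on this extension gives an injective ring homomorphism $\mu$ from $R$ to square matrices over $\mathbb Q(\vec t\,)$. Choose a nonzero $e\in\mathbb Z[\vec t\,]$ such that every $e\mu(z_j)$ has entries in $\mathbb Z[\vec t\,]$.

Define the norm of a polynomial matrix as the sum of the norms of its entries. This is submultiplicative. Let $\lambda$ bound the norms of $e\mu(1)$ and all $e\mu(z_j)$. Then $Y=e^H\mu(\Delta)$ is a nonzero matrix over $\mathbb Z[\vec t\,]$ of norm at most $(2\lambda)^H$.

If $\Delta\in pR$, then $e^NY$ vanishes modulo $p$ for some $N$. As $\mathbb F_p[\vec t\,]$ is a domain, either $e$ or $Y$ vanishes modulo $p$. The first happens for finitely many $p$, independently of $\Delta$. In the second case, $p$ divides a fixed nonzero coefficient of $Y$, and this coefficient has at most $H\log_2(2\lambda)$ prime factors.
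\end{proof}

Let $\Lambda_T(d)$ be the $R$-module spanned by the Kraus operators of $d$ at $T$.

\begin{defi}
Mixed diagrams $c,d$ of the same type are \emph{$k$-close} if there are a list $\vec z$, containing the entries of all their generators, and nonzero elements $\Delta_T\in R$ of height $O(T2^{kT})$, such that for all $T\geq1$,
\[
\Delta_T\Lambda_T(c)\subseteq\Lambda_T(d)\qquad\text{and}\qquad\Delta_T\Lambda_T(d)\subseteq\Lambda_T(c).
\]
The list and the implied constant may depend on $c$ and $d$, but not on $T$.
\end{defi}

\begin{lem}\label{lem:close}
Diagrams identified by $\mathcal T_k$ are $k$-close.
\end{lem}
\begin{proof}
A witness of closeness remains one when the list is extended. Closeness is reflexive and symmetric. It is transitive because we can concatenate the lists and multiply the elements $\Delta_T$. The Kraus operators of a composite or tensor product are the composites or tensor products of those of the factors, so closeness is preserved by contexts. It remains to check the generating equations.

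For (a), the Kraus operators of $f$ and of $f'$ are complex linear combinations of each other. Add the finitely many coefficients to the list. Then the two modules coincide. The Kraus operators of $[f]$ are the $T$-fold tensor products of those of $f$, so $\Lambda_T([f])=\Lambda_T([f'])$ as well.

For (b), the two sides have the same Kraus operators.

For (c), choose the list as in (a) for the premise. At $T$, the Kraus operators of $XM^*$ are those of the thin diagram consisting of $T$ successive copies of $M$ followed by $X$. Applying the premise $T$ times turns this into $X$ followed by $T$ copies of $N$. No step changes the module, so we may take $\Delta_T=1$.

For (d), the Kraus operators lie in a space of dimension $O(2^{kT})$. Each of their entries is a sum, over $2^{O(T)}$ labellings of internal wires, of products of $O(T)$ entries of generators. So it has height $O(T)$. Choose $r$ Kraus operators of $d$ that form a basis of the common complex span, and $r$ coordinates on which they have a nonzero determinant $\Delta$. If $r=0$, take $\Delta=1$. Cramer's rule gives $\Delta\Lambda_T(c)\subseteq\Lambda_T(d)$. Expanding the determinant shows that its height is $O(rT+\log r!)$, which is $O(T2^{kT})$. Do the same with $c$ and $d$ exchanged, and let $\Delta_T$ be the product of the two determinants.
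\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cp}]
We construct a circuit whose amplitudes include all the numbers $x+i$, for $x$ in an exponentially long interval, up to powers of $2$. We then compare it with its complex conjugate.

\emph{The circuits.} Put $m=2^{k+1}$ and
\[
E_j=\begin{pmatrix}1&0\\ j&m\end{pmatrix}\quad(0\leq j<m),\qquad
E_m=\begin{pmatrix}i&1\\0&0\end{pmatrix}.
\]
For $j<m$, the matrix $E_j$ sends $(1,x)$ to $(1,mx+j)$, while $E_m$ sends $(1,x)$ to $(x+i,0)$. List the products $E_jP$, where $0\leq j\leq m$ and $P$ ranges over the identity and the three Pauli matrices. Every $2\times2$ matrix $A$ satisfies $\sum_PP^\dagger AP=2\,\mathrm{Tr}(A)\,\id$. Hence
\[
\sum_{j,P}(E_jP)^\dagger(E_jP)=\ell\cdot\id
\]
for a positive integer $\ell$. Choose $s$ with $4^s\geq\ell$. Append $4^s-\ell$ identity matrices to the list, and then zero matrices until its length is a power $2^n$. Multiply every member by $2^{-s}$. This gives matrices $F_o$ over $\mathbb Z[\frac12,i]$, indexed by $o\in\{0,1\}^n$, with $\sum_oF_o^\dagger F_o=\id$.

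Thus $\sum_oF_o\otimes\ket o$ is an isometry. Giles and Selinger~\cite{GS13} show that every unit vector over $\mathbb Z[\frac1{\sqrt2},i]$ is a column of a unitary over that ring, and that every such unitary on qubits is implemented exactly by a Clifford+T circuit with an ancilla. Applying the first fact twice extends our isometry to such a unitary, and the second then implements it. Measure the $n$ output qubits, by copying them onto fresh ancillas and discarding the copies. The resulting circuit has Kraus operators $F_o\otimes\ket o$, together with zeros.

Let $Q$ be this circuit with its first qubit used as memory, and let $\overline Q$ be obtained in the same way from the matrices $\overline{F_o}$. At $T$, both denote the classical distribution that gives $o_1\cdots o_T$ the probability $\|F_{o_T}\cdots F_{o_1}\ket0\|^2$. Hence $Q\equiv\overline Q$.

\emph{They are not $k$-close.} Suppose that they are, and add $\frac12$ and $i$ to the list. Fix $T$ and an integer $0\leq x<m^{T-1}$. Let $o_1\cdots o_T$ select the matrices $2^{-s}E_j$ for the $T-1$ digits $j$ of $x$ in base $m$, most significant first, and then $2^{-s}E_m$. Then
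\[
F_{o_T}\cdots F_{o_1}\ket0=2^{-sT}(x+i)\ket0 .
\]
So the coefficients of $\ket{o_1\cdots o_T}$ in the elements of $\Lambda_T(Q)$ form the ideal $(x+i)R$. For $\overline Q$ they form the ideal $(x-i)R$. Closeness gives
\[
\Delta_T(x-i)\in(x+i)R\qquad\text{and}\qquad\Delta_T(x+i)\in(x-i)R .
\]
Since $(x+i)-(x-i)=2i$ is a unit, $\Delta_T$ lies in both ideals. Therefore $\Delta_T^2\in(x^2+1)R$.

Every prime $p$ congruent to $1$ modulo $4$ divides $x^2+1$ for some $0\leq x<p$. So $\Delta_T^2\in pR$ for every such prime $p\leq m^{T-1}$. By the prime number theorem for arithmetic progressions, the number of these primes is asymptotic to $m^{T-1}/(2\ln m^{T-1})$, which has order $2^{(k+1)T}/T$. But Lemma~\ref{lem:primes} allows only $O(T2^{kT})$ of them. This is a contradiction for large $T$, and Lemma~\ref{lem:close} completes the proof.
\end{proof}

\begin{exa}
In DDA, the same two circuits are easily proved equal. The nonzero transition matrices of their doubles are $F_o\otimes\overline{F_o}$ and $\overline{F_o}\otimes F_o$. The swap of the two memory wires conjugates one family into the other, and fixes the initial vector and the final cap. So one application of Lemma~\ref{lem:sliding} suffices. This swap denotes the transposition of a density matrix, which is not completely positive.
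\end{exa}

\section{Discussion}\label{sec:discussion}

We have shown that finitely many local equations suffice to reason about circuits with memory when the underlying matrices admit subtraction, and that they do not suffice for other semirings or for completely positive maps. We close by comparing these results with earlier work.

The proof of Theorem~\ref{thm:sim} is modelled on the sliding and bisimulation lemmas of Piedeleu and Zanasi~\cite{PZ23}, which replace the bisimulation rule in Kozen's completeness proof~\cite{Koz94}. In their calculus a wire is a state, and juxtaposition is the disjoint union of state sets. Here a wire is a bit or qubit of memory, and juxtaposition is the tensor product. They cancel an adjoint pair by means of inequalities, whereas we cancel a split pair by means of a flag. Theorem~\ref{thm:semiring} shows that the difference matters: nondeterministic automata are finitely axiomatised in their language, but cannot be in ours.

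Zhou~\cite{Zho09} showed that deterministic sequential circuits can be transformed into one another by retiming, resynthesis and the sweeping of unobservable registers. Ghica, Kaye and Sprunger~\cite{GKS} give a complete diagrammatic theory of digital circuits. Axioms (A) and (B) are resynthesis and retiming, and storing an invariant in a register is a familiar device in hardware verification. Those methods rely on the state being a value that can be copied. Lemma~\ref{lem:split} needs only a linear projection.

Among the quantum calculi, that of Carette, de Visme and Perdrix~\cite{CVP21} is the closest. Our delay combines the roles of their stream initialisation and of the finite shift of~\cite{CVDLM25}. Because it exposes the final content as well as the initial one, every matrix commutes with it, whether causal or not. Their language also has types that vary with time, which we do not treat. Comfort and de Felice~\cite{CF26} interpret the delay as a formal variable acting on stabilisers. That semantics differs from ours, so our theorem covers more gates but does not contain theirs. For the programme of~\cite{CVDLM25}, Theorem~\ref{thm:cp} shows that the direct quantum analogue of the simulation principle, with completely positive simulations, is incomplete.

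Some questions remain. Theorem~\ref{thm:cp} does not exclude other inference rules, such as coinduction, or schemes whose variables range over diagrams with memory. It would be useful to find a simple finitary rule that is complete within completely positive maps. One may also ask for analogues of Theorem~\ref{thm:main} in which time is bi-infinite, or is replaced by a tree.

\begin{thebibliography}{99}
\bibitem{BLS06} M.-P.~B\'eal, S.~Lombardy and J.~Sakarovitch. Conjugacy and equivalence of weighted automata and functional transducers. In \emph{CSR}, 2006.
\bibitem{CVDLM25} T.~Carette, M.~de Visme, V.~Ducros, V.~Lutfalla and E.~Moutot. Complete compositional syntax for finite transducers on finite and bi-infinite words. arXiv:2502.06450, 2025.
\bibitem{CVP21} T.~Carette, M.~de Visme and S.~Perdrix. Graphical language with delayed trace: picturing quantum computing with finite memory. In \emph{LICS}, 2021. arXiv:2102.03133.
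\bibitem{CPSV21} J.~I.~Cirac, D.~P\'erez-Garc\'ia, N.~Schuch and F.~Verstraete. Matrix product states and projected entangled pair states: concepts, symmetries, theorems. \emph{Rev. Mod. Phys.} 93, 2021.
\bibitem{CDPV24} A.~Cl\'ement, N.~Delorme, S.~Perdrix and R.~Vilmart. Quantum circuit completeness: extensions and simplifications. In \emph{CSL}, 2024.
\bibitem{CHMPV23} A.~Cl\'ement, N.~Heurtel, S.~Mansfield, S.~Perdrix and B.~Valiron. A complete equational theory for quantum circuits. In \emph{LICS}, 2023.
\bibitem{CD11} B.~Coecke and R.~Duncan. Interacting quantum observables: categorical algebra and diagrammatics. \emph{New J. Phys.} 13, 2011.
\bibitem{CF26} C.~Comfort and G.~de Felice. The delayed stabilizer ZX-calculus. arXiv:2607.04015, 2026.
\bibitem{Con71} J.~H.~Conway. \emph{Regular Algebra and Finite Machines}. Chapman and Hall, 1971.
\bibitem{EM10} Z.~\'Esik and A.~Maletti. Simulation vs.\ equivalence. In \emph{FCS}, 2010.
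\bibitem{GKS} D.~R.~Ghica, G.~Kaye and D.~Sprunger. A complete theory of sequential digital circuits: denotational, operational and algebraic semantics. arXiv:2201.10456.
\bibitem{GS13} B.~Giles and P.~Selinger. Exact synthesis of multiqubit Clifford+T circuits. \emph{Phys. Rev. A} 87, 032332, 2013.
\bibitem{Had15} A.~Hadzihasanovic. A diagrammatic axiomatisation for qubit entanglement. In \emph{LICS}, 2015.
\bibitem{JPV18} E.~Jeandel, S.~Perdrix and R.~Vilmart. A complete axiomatisation of the ZX-calculus for Clifford+T quantum mechanics. In \emph{LICS}, 2018.
\bibitem{Koz94} D.~Kozen. A completeness theorem for Kleene algebras and the algebra of regular events. \emph{Inform. and Comput.} 110, 1994.
\bibitem{KW05} D.~Kretschmann and R.~F.~Werner. Quantum channels with memory. \emph{Phys. Rev. A} 72, 062323, 2005.
\bibitem{LS91} C.~E.~Leiserson and J.~B.~Saxe. Retiming synchronous circuitry. \emph{Algorithmica} 6, 1991.
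\bibitem{PZ23} R.~Piedeleu and F.~Zanasi. A finite axiomatisation of finite-state automata using string diagrams. \emph{Log. Methods Comput. Sci.} 19(1:13), 2023. arXiv:2211.16484.
\bibitem{Red64} V.~N.~Redko. On defining relations for the algebra of regular events. \emph{Ukrain. Mat. Zh.} 16, 1964.
\bibitem{Sel07} P.~Selinger. Dagger compact closed categories and completely positive maps. \emph{Electron. Notes Theor. Comput. Sci.} 170, 2007.
\bibitem{Sel11} P.~Selinger. A survey of graphical languages for monoidal categories. In \emph{New Structures for Physics}, Springer, 2011.
\bibitem{Vil19} R.~Vilmart. A near-minimal axiomatisation of ZX-calculus for pure qubit quantum mechanics. In \emph{LICS}, 2019.
\bibitem{Wan97} H.~Wang. On characters of semirings. \emph{Houston J. Math.} 23, 1997.
\bibitem{Zho09} H.~Zhou. Retiming and resynthesis with sweep are complete for sequential transformation. In \emph{FMCAD}, 2009.
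\end{thebibliography}

\end{document}
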